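\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\p{\partial}
\def\e{\epsilon}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\ii{\sqrt{-1}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rea}{Re}

\begin{document}
\title{The Poincar\'e--Lelong equation beyond integrable decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complete noncompact K\"ahler manifold with nonnegative bisectional
curvature, we solve the Poincar\'e--Lelong equation for every closed
$(1,1)$-form whose averages over large balls tend to zero, at any rate.
It is even enough that the averages grow polynomially and tend to zero along a
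sequence. Both conditions are sharp, and so is the growth estimate for the
potential. The main tool is a Carleman estimate for $\bar\p$ weighted by the heat
kernel. Under the weaker curvature condition of Ni and Tam, we show that only the
trace of the form needs integrable decay, and that the growth estimate fails for
slower power decay.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a connected complete noncompact K\"ahler manifold, and write
$D=\ii\p\bar\p$. The Poincar\'e--Lelong equation for a smooth closed real
$(1,1)$-form $\rho$ is
\begin{equation}\label{PL}
Du=\rho .
\end{equation}
Fix $o\in M$. Let $r$ be the distance to $o$, let $B(R)$ be the ball of radius $R$
about $o$, and let $V(R)$ be its volume. For a function or a form $f$, put
\[
k_f(R)=\frac1{V(R)}\int_{B(R)}|f|.
\]
We write (NB) for nonnegative holomorphic bisectional curvature. We write (NQOB)
for nonnegative quadratic orthogonal bisectional curvature, which means that
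$\sum R_{i\bar ij\bar j}(\eta_i-\eta_j)^2\ge0$ for all unitary frames and all real
$\eta_i$. Condition (NB) implies (NQOB) and $\Ric\ge0$.

Mok, Siu and Yau \cite{MSY} solved \eqref{PL} under (NB), maximal volume growth and
quadratic decay of $\rho$. These hypotheses were relaxed in \cite{NST,NT03}. The
most general result known to us is due to Ni and Tam.

\begin{thm}[\cite{NT13}]\label{NT}
Suppose that $M$ has $\Ric\ge0$ and (NQOB). If $\int_0^\infty k_\rho(r)\,dr<\infty$,
then \eqref{PL} has a smooth solution.
\end{thm}

Their solution is a normalized Green potential of $\tr\rho$, and it comes with
pointwise bounds. The integral condition already excludes the Ricci form of the
cigar, for which $k_\rho\asymp r^{-1}$. We remove this condition under (NB).

The \emph{order} of a nonconstant pluriharmonic function $p$ is
$\limsup_{r\to\infty}\log\sup_{B(r)}|p|/\log r$. Let $\Gamma(M)$ be the set of finite
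orders that occur. If $\Ric\ge0$, it is a closed discrete subset of $[1,\infty)$.
This follows from the gradient estimate and the finite dimensionality of the
harmonic functions of a given polynomial growth \cite{CM}.

\begin{thm}\label{main}
Suppose that $M$ has (NB). Let $\rho$ be a smooth closed real $(1,1)$-form such
that, for some $d\ge-1$,
\begin{equation}\label{hyp}
k_\rho(r)=O(r^d)\qquad\text{and}\qquad\liminf_{r\to\infty}k_\rho(r)=0 .
\end{equation}
Then \eqref{PL} has a smooth solution with
\begin{equation}\label{growth}
k_u(r)=O(r^{d+2}\log r).
\end{equation}
If $k_\rho=o(r^d)$, one can take $k_u=o(r^{d+2}\log r)$. If $d<0$ and
$d+2\notin\Gamma(M)$, one can take $k_u=O(r^{d+2})$.
\end{thm}

In particular, \emph{$k_\rho\to0$ implies that \eqref{PL} is solvable}, with
$k_u=o(r^2\log r)$. Section \ref{sharp} shows that the theorem is sharp in three
ways. The zero in \eqref{hyp} cannot be replaced by a small positive number.
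Polynomial growth cannot be replaced by any faster growth, even on flat surfaces.
For each $d$, the logarithm in \eqref{growth} is needed in general.

\begin{cor}\label{ricci}
If $M$ has positive bisectional curvature, its Ricci form equals $Du$ for a function
with $k_u=O(r)$ and $u\le C(1+r)$.
\end{cor}

Linear growth is attained on the cigar. For strictly positive bisectional
curvature, the bare solvability of \eqref{PL} also follows from the recently
announced uniformization theorem \cite{OAI}, which we do not use. That statement
gives no growth bound and does not cover the semipositive case.

Theorem \ref{main} assumes more on the curvature than Theorem \ref{NT} does. The next
two results describe what happens under the weaker assumption.

\begin{thm}\label{weak}
Suppose that $M$ has $\Ric\ge0$ and (NQOB). Let $\rho$ be a smooth closed real
$(1,1)$-form with $\liminf_{r\to\infty}k_\rho(r)=0$, and put $f=\tr\rho$. Then $\rho$ is
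$d$-exact, and every solution of $\Delta u=f$ with $k_u=o(r^2)$ solves \eqref{PL}. If
$\int_0^\infty k_f<\infty$, there is such a solution, with
\begin{equation}\label{weakbound}
k_u(r)\le C(n)\int_0^\infty\min(s,r)\,k_f(s)\,ds\qquad(r\ge1).
\end{equation}
\end{thm}

The function used in \cite{NT13} is a solution of the Poisson equation with
$k_u=o(r^2)$. So Theorem \ref{weak} contains Theorem \ref{NT}, for the same $u$.

\begin{thm}\label{example}
For each $n\ge3$ there are a complete K\"ahler metric on $\C^n$ with $\Ric\ge0$ and
(NQOB), and a closed real $(1,1)$-form $\rho$ with $k_\rho=O(r^{-1+\e})$ for every $\e>0$,
such that every solution of \eqref{PL} satisfies
\[
\limsup_{r\to\infty}\frac{\log k_u(r)}{\log r}\ge n-1 .
\]
\end{thm}

Thus, under the weaker curvature assumption, \eqref{growth} is false for every
$d\in(-1,0)$. We do not decide whether $k_\rho\to0$ implies solvability, with no
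estimate, under that assumption. By Theorem \ref{weak} it does if
$H^1(M,\mathcal O)=0$.

Applying the Bochner formula to $\rho-Du$ is the idea of \cite{MSY}. Our Carleman
estimate rests on the matrix Harnack inequality of Cao and Ni \cite{CN}. It is an
inhomogeneous version, for $(1,0)$-forms, of Ni's frequency monotonicity for
holomorphic functions \cite{Ni15}, which is a relative of Liu's three circle theorem
\cite{Liu}. The metric in Theorem \ref{example} moves slowly through a family of
cones. This device was used by Colding and Naber \cite{CoN}, and for K\"ahler metrics
on $\C^n$ with $\Ric\ge0$ by Dai and Zhang \cite{DZ}.

\section{Reduction to the Poisson equation}\label{red}

In this section $M$ has $\Ric\ge0$ and (NQOB), and $C=C(n)$. We set
$\Delta u=\tr Du=u_{i\bar i}$, in a unitary frame. We use volume comparison, the mean
value inequality for nonnegative subharmonic functions, and the gradient estimate
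for harmonic functions; see \cite{Li}. In particular
$k_f(r)\le2^{2n}k_f(s)$ for $r\le s\le2r$.

We need cut-off functions with bounded complex Hessian. Let $\zeta$ be the heat
evolution of $d(x,\cdot)$ at time $t$. By \cite[Proposition 3.1]{NT13},
$|\nabla\zeta|\le C$ and $|D\zeta|\le Ct^{-1/2}$. The Gaussian bound for the heat kernel
gives $|\zeta-d(x,\cdot)|\le C\sqrt t$. Take $t=c(n)s^2$ and compose $\zeta/s$ with a
fixed function. This gives $\chi\in C_c^\infty(B(x,2s))$ with
\begin{equation}\label{cut}
0\le\chi\le1,\qquad\chi=1\text{ on }B(x,s),\qquad s|\nabla\chi|+s^2|D\chi|\le C .
\end{equation}

\begin{lma}\label{local}
If $\Delta u=\tr\rho$ near $\overline{B(R)}$, then
\[
\sup_{B(R/2)}|\rho-Du|\le C\big(k_\rho(R)+R^{-2}k_u(R)\big).
\]
\end{lma}

\begin{proof}
The form $h=\rho-Du$ is closed and trace free. Hence
$\nabla_{\bar i}h_{i\bar j}=\nabla_jh_{i\bar j}=0$, and $h$ is harmonic. By the Bochner
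formula and (NQOB), $|h|^2$ is subharmonic. We may assume $h\not\equiv0$ on $B(R)$.
Let $x$ maximize $(R-r)^{2n+2}|h|$ on $B(R)$, and put $s=(R-r(x))/4$. Then
$|h|\le C|h(x)|$ on $B(x,2s)$. With $\chi$ as in \eqref{cut}, two integrations by parts give
\[
\int\chi|h|^2=\int\chi\la h,\rho\ra-\int u\la h,D\chi\ra
\le C|h(x)|\int_{B(R)}(|\rho|+s^{-2}|u|).
\]
The mean value inequality on $B(x,s)$ and volume comparison yield
\[
|h(x)|\le C(R/s)^{2n+2}\big(k_\rho(R)+R^{-2}k_u(R)\big).
\]
The lemma follows from the choice of $x$.
\end{proof}

\begin{lma}\label{dirichlet}
For smooth $f$ and $R>0$, there is a solution of $\Delta u=f$ near $\overline{B(R)}$ with
$k_u(R)\le CR^2k_f(2R)$.
\end{lma}

\begin{proof}
Solve with zero boundary values on a smooth domain $\Omega$ with
$B(R)\Subset\Omega\subset B(2R)$. Then $\int_\Omega|u|\le\int_\Omega w|f|$, where $\Delta w=-1$
and $w|_{\p\Omega}=0$. Let $\varrho$ be the distance to a point of $\p B(3R)$, so that
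$R\le\varrho\le5R$ on $\Omega$. By Laplacian comparison, $w+CR^{2n+2}\varrho^{-2n}$ is
subharmonic on $\Omega$ for large $C$. Hence $w\le CR^2$.
\end{proof}

For $j\ge0$ put $R_j=2^j$, $B_j=B(R_j)$ and $\kappa_j=k_\rho(R_{j+4})$. Let $u_j$ be given
by Lemma \ref{dirichlet} with $f=\tr\rho$ and $R=R_{j+2}$, and set
\[
h_j=\rho-Du_j,\qquad g_j=u_{j+1}-u_j .
\]
The function $g_j$ is harmonic on $B_{j+2}$, and $Dg_j=h_j-h_{j+1}$. The two lemmas give
\begin{gather}
k_{u_j}(R_{j+2})+\sup_{B_{j+1}}\big(|g_j|+R_j|\nabla g_j|\big)\le CR_j^2k_f(R_{j+4}),\label{gj}\\
\sup_{B_{j+1}}\big(|h_j|+|Dg_j|\big)\le C\kappa_j .\label{hj}
\end{gather}

\begin{proof}[Proof of Theorem \ref{weak}]
We have $\liminf\kappa_j=0$. By \eqref{hj}, $\rho$ is a locally uniform limit of a
subsequence of the exact forms $Du_j$. So its periods vanish, and it is $d$-exact.
The second assertion follows from Lemma \ref{local}, applied along radii with
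$k_\rho(R)\to0$.

If $\int k_f<\infty$, then $\sum R_jk_f(R_{j+4})<\infty$. By \eqref{gj}, the formulas
\[
u=u_l-\sum_{i<l}g_i(o)+\sum_{i\ge l}\big(g_i-g_i(o)\big)\quad\text{on }B_l
\]
define a global solution of $\Delta u=f$, and
$k_u(R_l)\le C\sum_iR_i\min(R_i,R_l)k_f(R_{i+4})$. This gives \eqref{weakbound}, whose
right side is $o(r)$.
\end{proof}

\section{A Carleman estimate}

In this section and the next, $M$ has (NB). Let $H(x,t)$ be the heat kernel of
$\p_t-\Delta$ with pole $o$. We recall from \cite{LY,SC} that
\begin{equation}\label{gauss}
H\ge\frac{c\,e^{-Cr^2/t}}{V(\sqrt t)},\qquad
H+t|\p_tH|\le\frac{C\,e^{-cr^2/t}}{V(\sqrt t)} .
\end{equation}
By \cite[Theorem 1.1]{CN}, which needs no upper curvature bound,
\begin{equation}\label{harnack}
Q_{i\bar j}:=H_{i\bar j}+\frac Ht\,g_{i\bar j}\ \ge\ \frac{H_iH_{\bar j}}H .
\end{equation}
For $(1,0)$-forms put $(\sigma,\tau)=\Rea\int\la\sigma,\tau\ra H(\cdot,t)$, and let $\|\cdot\|_t$ be
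the associated norm. A form that depends on $t$ is evaluated at that same $t$.
A dot denotes $t\p_t$.

Fix $q\ge0$. For real $v\in C_c^\infty(M\times[1,\infty))$ and $b\in\R$, define
\[
m_v(t)=\sup_M\frac{\sqrt t\,|Dv|+|\nabla\dot v|}{(1+r/\sqrt t)^{q}},\qquad
\E_b(v)=m_v(1)^2+\int_1^\infty t^{-b}m_v(t)^2\,\frac{dt}t .
\]

\begin{prop}\label{carleman}
Let $p$ be pluriharmonic on $M$, and either zero or of order less than $b+1$. Put
$\sigma=\p(v-p)$ and $G(t)=t^{-b/2}\|\sigma\|_t$. Then for $1\le t_1<t_2$,
\begin{equation}\label{carl}
|G(t_2)-G(t_1)|^2\le C(n,q)\log\frac{t_2}{t_1}\,\big(|b|\,\|\sigma\|_1^2+\E_b(v)\big).
\end{equation}
\end{prop}

\begin{proof}
First let $\sigma(t)$ be any smooth family of $(1,0)$-forms supported in a fixed compact
set. Define
\[
X=-t(\log H)_{\bar i}\nabla_i\sigma,\qquad Y=-t(\log H)_i\nabla_{\bar i}\sigma,\qquad
e=t^2\int|\bar\p\sigma|^2\tr Q+\|\dot\sigma\|_t^2 .
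\]
By \eqref{harnack}, $\|Y\|_t^2\le e$. Put $I=\|\sigma\|_t^2$. Integration by parts gives
\begin{equation}\label{Idot}
t\int|\sigma|^2\p_tH=(X+Y,\sigma),\qquad\dot I=(X+Y+2\dot\sigma,\sigma).
\end{equation}
It also shows that the operator $\sigma\mapsto X-Y$ is symmetric for $(\cdot,\cdot)$, because
the two terms containing $\Delta H$ cancel.

Let $P_i=\la\nabla_i\sigma,\sigma\ra$ and $P_{\bar j}=\la\nabla_{\bar j}\sigma,\sigma\ra$, and put
\[
S_{i\bar j}=\nabla_{\bar j}P_i-\nabla_iP_{\bar j}
=\la\nabla_i\sigma,\nabla_j\sigma\ra-\la\nabla_{\bar j}\sigma,\nabla_{\bar i}\sigma\ra
+\la[\nabla_{\bar j},\nabla_i]\sigma,\sigma\ra .
\]
The last term is a nonnegative Hermitian matrix by (NB). Since $g$ is K\"ahler,
$\nabla_{\bar j}H_{j\bar i}=(\Delta H)_{\bar i}$ and $\nabla_iH_{j\bar i}=(\Delta H)_j$. Integrating by
parts, we find
\[
\int S_{i\bar j}H_{j\bar i}=\int S_{i\bar i}\,\Delta H,\qquad
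K:=t\int S_{i\bar i}H=(X-Y,\sigma).
\]
Differentiate $K$, and use the symmetry above and \eqref{harnack}:
\begin{equation}\label{Kdot}
\dot K=t^2\int S_{i\bar j}Q_{j\bar i}+2(X-Y,\dot\sigma)\ \ge\ \|X\|_t^2-e+2(X-Y,\dot\sigma).
\end{equation}

Set $W=K-bI$ and $U=X-b\sigma$. By \eqref{Idot} and \eqref{Kdot},
\begin{align*}
\dot W-bW&\ge\|U\|_t^2+2(U-Y,\dot\sigma)-e\ \ge\ \tfrac12\|U\|_t^2-Ce,\\
\dot I-bI&=(U+Y+2\dot\sigma,\sigma).
\end{align*}
The function $G=(t^{-b}I)^{1/2}$ is locally Lipschitz. Almost everywhere it satisfies
\[
\dot G^2\le t^{-b}\big(\tfrac12\|U\|_t^2+Ce\big)\le t\p_t(t^{-b}W)+Ct^{-b}e .
\]
Also $K(1)\ge-\|\bar\p\sigma\|_1^2$. Integrating over $[1,T]$, with $T\ge t_2$, gives
\begin{equation}\label{finite}
\frac{|G(t_2)-G(t_1)|^2}{\log(t_2/t_1)}\le
T^{-b}W(T)+|b|\,\|\sigma\|_1^2+\|\bar\p\sigma\|_1^2+C\int_1^Tt^{-b}e\,\frac{dt}t .
\end{equation}

By \eqref{Idot},
\[
W=t\int|\sigma|^2\p_tH-2(Y,\sigma)-bI .
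\]
So \eqref{finite} involves no spatial derivative of $\sigma$ other than $\bar\p\sigma$. Now let
$\sigma=\p(v-p)$, and apply \eqref{finite} to $\chi\sigma$, with $\chi$ as in \eqref{cut}, $x=o$ and
$s\to\infty$. The form $\sigma$ has polynomial growth. By \eqref{gauss} and dominated
convergence, \eqref{finite} holds for $\sigma$ itself. Moreover $e\le Cm_v^2$ and
$\|\bar\p\sigma\|_1\le Cm_v(1)$, by \eqref{gauss} and $\tr Q=\p_tH+nH/t$.

For large $T$ we have $\sigma=-\p p$ and $Y=0$. If $p=0$, then $W(T)=0$. Otherwise the
gradient estimate gives $|\sigma|\le C(1+r)^{b'}$ with $0\le b'<b$, so $W(T)=O(T^{b'})$.
Letting $T\to\infty$ proves \eqref{carl}.
\end{proof}

The term $\|\sigma\|_1$ can be removed by a suitable choice of $p$. Let $\mathcal P_b$ be the
finite dimensional space consisting of $0$ and the pluriharmonic functions of order
less than $b+1$ that vanish at $o$. Let $p_v\in\mathcal P_b$ minimize $\|\p(v-p)\|_1$. It
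depends linearly on $v$.

\begin{lma}\label{closed}
If $b+1\notin\Gamma(M)$, then $\|\p(v-p_v)\|_1^2\le C\E_b(v)$, with $C$ independent of $v$.
\end{lma}

\begin{proof}
Otherwise there are $v_j$ with $\E_b(v_j)\to0$ such that $\phi_j=v_j(\cdot,1)-p_{v_j}$ has
$\|\p\phi_j\|_1=1$. For fixed $t$, the bound on $\nabla\dot v_j$ gives
$\|\p(v_j(\cdot,t)-v_j(\cdot,1))\|_t\to0$. Hence \eqref{carl} implies
\begin{equation}\label{limit}
\limsup_j\|\p\phi_j\|_t\le Ct^{b/2}\big(1+\sqrt{\log t}\big)\qquad(t\ge1).
\end{equation}
Also $D\phi_j\to0$ locally uniformly. After adding constants and passing to a
subsequence, interior estimates show that $\phi_j\to\phi$ in $C^1_{\rm loc}$, where $\phi$ is
pluriharmonic and $\phi(o)=0$.

The function $|\nabla\phi|^2$ is subharmonic. By \eqref{gauss}, \eqref{limit} and the mean
value inequality, $\phi$ is zero or has order at most $b+1$. As $b+1\notin\Gamma(M)$, we get
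$\phi\in\mathcal P_b$. For a large fixed $t$, the ratio $H(\cdot,1)/H(\cdot,t)$ tends to zero at
infinity. So \eqref{limit} also gives $\|\p\phi_j-\p\phi\|_1\to0$. Then $\p\phi$ has norm one
and is orthogonal to $\p\mathcal P_b$, a contradiction.
\end{proof}

\section{Solution of the Poincar\'e--Lelong equation}

\begin{proof}[Proof of Theorem \ref{main}]
We correct the local solutions $u_j$ of Section \ref{red} by global pluriharmonic
functions so that a subsequence converges. Put $\nu=d+1$ and $q=\max(d,0)$. Choose an
infinite set of indices $J$ along which $\kappa_J\le1$ and $\kappa_J\to0$. Constants will not
depend on $J$, or on the index $l$ below.

\emph{Step 1: compactly supported approximations.}
Let $\e_l=\sup_{i\ge l}R_i^{-d}\kappa_i$ if $d\le0$. If $d>0$, add $R_l^{-d}$ to this quantity.
The sequence $\e_l$ is finite and nonincreasing, and it tends to zero if $k_\rho=o(r^d)$.
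In both cases
\begin{equation}\label{kJ}
\kappa_J\le C\e_l(R_l+r)^d\quad\text{on }B_J,\qquad l\le J .
\end{equation}
Let $\chi_i$ be the function \eqref{cut} with $x=o$ and $s=R_i$. By \eqref{gj} and \eqref{hj},
\begin{equation}\label{piece}
|D(\chi_ig_i)|+R_i^{-1}|\nabla(\chi_ig_i)|\le C\kappa_i .
\end{equation}
The sum $w_{l,J}=\sum_{l\le i<J}\chi_ig_i$ is supported in $B_J$. It equals $u_J-u_l$ on $B_l$.
For $l\le i<J$, it equals $\chi_ig_i+u_J-u_{i+1}$ on $B_{i+1}\setminus B_i$. Therefore
\eqref{hj}, \eqref{kJ} and \eqref{piece} give
\begin{equation}\label{Dw}
|Dw_{l,J}|\le C\e_l(R_l+r)^d\quad\text{on }M .
\end{equation}

Fix a smooth function $0\le\theta\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Put
\[
v_J(x,t)=\sum_{0\le i<J}\theta(t/R_i^2)\,\chi_i(x)g_i(x).
\]
Then $v_J=0$ for $t\ge R_J^2$, and $v_J(\cdot,R_l^2)=w_{l,J}$. For $R_l^2\le t\le R_{l+1}^2$ and $l<J$,
the function $v_J$ is a convex combination of $w_{l,J}$ and $w_{l+1,J}$, and $\dot v_J$ is a bounded
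multiple of $\chi_lg_l$. So $m_{v_J}(t)\le C\e_lt^{\nu/2}$ on this interval, and
\begin{equation}\label{energy}
\E_{\nu+\delta}(v_J)\le C\sum_{i\ge0}\e_i^2\,4^{-i\delta}\qquad(\delta>0).
\end{equation}

\emph{Step 2: uniform estimates.}
Choose $\delta_0\in(0,1)$ so that $\Gamma(M)$ misses $(\nu+1,\nu+1+\delta_0]$. The space
$\mathcal P=\mathcal P_{\nu+\delta}$ is the same for all $\delta\in(0,\delta_0]$. Let $p_J=p_{v_J}\in\mathcal P$ and
$\sigma_J=\p(v_J-p_J)$. Lemma \ref{closed} with $b=\nu+\delta_0$ gives $\|\sigma_J\|_1\le C$.

The constant in \eqref{carl} does not depend on $b$. We may therefore use it with
$b=\nu+1/l$, for $1/\delta_0\le l\le J$. Since $R_l^{1/l}=2$, we obtain
\begin{equation}\label{Lambda}
\|\sigma_J\|_{R_l^2}\le\Lambda_l:=CR_l^\nu\sqrt l\,\Big(1+\sum_i\e_i^2\,4^{-i/l}\Big)^{1/2}.
\end{equation}
Here $\Lambda_l=O(lR_l^\nu)$, and $\Lambda_l=o(lR_l^\nu)$ if $\e_i\to0$.

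\emph{Step 3: the limit.}
Put $U_J=u_J-p_J-\sum_{i<J}g_i(o)$. On $B_l$ the function $U_J-u_l$ is harmonic, and
$\p(U_J-u_l)=\sigma_J(R_l^2)$. Its value at $o$ is $-\sum_{i<l}g_i(o)=O(R_l^{d+2})$. By \eqref{gauss},
\eqref{Lambda} and the mean value inequality for $|\nabla(U_J-u_l)|^2$,
\[
\sup_{B_{l-1}}|U_J-u_l|\le C\big(R_l\Lambda_l+R_l^{d+2}\big).
\]
Hence a subsequence of $U_J$ converges in $C^\infty_{\rm loc}(M)$ to a function $u$. As
$DU_J=\rho-h_J$ and $\kappa_J\to0$, we have $Du=\rho$. By \eqref{gj},
\begin{equation}\label{final}
k_u(R_{l-1})\le C\big(R_l\Lambda_l+R_l^{d+2}\big).
\end{equation}
This proves \eqref{growth} and its little-$o$ version.

\emph{Step 4: removing the logarithm.}
Suppose that $d<0$ and $\nu+1\notin\Gamma(M)$. Choose $\delta>0$ so that $\nu+2\delta<1$ and $\Gamma(M)$
misses $[\nu+1-2\delta,\nu+1+2\delta]$. Then $\mathcal P_b=\mathcal P$ for $|b-\nu|\le2\delta$.

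Let $T=R_l^2$. Write $v_J=v^-+v^+$, where $v^-$ consists of the terms with $i<l$.
Since $\kappa_i\le CR_i^d$ and $d<0$, we can sum \eqref{piece} as a geometric series:
\[
m_{v^-}(t)\le Ct^{\nu/2}\,\mathbf 1_{\{t\le T\}},\qquad
m_{v^+}(t)\le C\sqrt t\,\max(t,T)^{d/2}.
\]
It follows that $\E_b(v^\pm)\le CT^{\nu-b}$ for $b=\nu\pm\delta$ and for $b=\nu\pm2\delta$, with matching
signs. Put $\sigma^\pm=\p(v^\pm-p_{v^\pm})$, so that $\sigma_J=\sigma^-+\sigma^+$. Lemma \ref{closed} and
\eqref{carl}, with $t_1=T$ and $t_2=4T$, give
\[
\big|\,\|\sigma^\pm\|_T-2^{-b}\|\sigma^\pm\|_{4T}\big|\le CT^{\nu/2}.
\]
For each sign this holds for two different values of $b$. Hence $\|\sigma^\pm\|_T\le CT^{\nu/2}$.
So we may take $\Lambda_l=CR_l^\nu$ in \eqref{final}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ricci}]
By Chen and Zhu \cite[Theorem 2]{CZ}, the average of the scalar curvature over $B(r)$ is
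$O(1/r)$. So \eqref{hyp} holds for the Ricci form with $d=-1$.

Suppose that $p$ is pluriharmonic of order one. By (NB) the function $\log(1+|\p p|^2)$
is plurisubharmonic, and by the gradient estimate it is $o(\log r)$. Under (NB) such
functions are constant, by the Liouville theorem of \cite{NT03}. The Bochner formula
and $\Ric>0$ now give $\p p=0$, a contradiction. Thus $1\notin\Gamma(M)$, and Theorem
\ref{main} gives $k_u=O(r)$. Since $u$ is subharmonic, the mean value inequality gives
$u\le C(1+r)$.
\end{proof}

\section{Sharpness of Theorem \ref{main}}\label{sharp}

\subsection*{The lower limit}
On $\C\times\mathbb{CP}^1$, the form $\e\,\omega_{FS}$ has arbitrarily small constant norm and is
not exact.

\subsection*{The logarithm}
Let $\gamma=d+2$, and give $\C$ the metric $(1+|z|^2)^{1/\gamma-1}|dz|^2$. It is complete and
nonnegatively curved, and $r\asymp|z|^{1/\gamma}$ at infinity. Let $L$ be smooth and
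nondecreasing, zero on $(-\infty,0]$, with $L'$ and $L''$ bounded. Put
$\rho=D\big(L(\log|z|)\Rea z\big)$. Then $|\rho|=O(r^d)$.

Let $L'$ equal $1$ and $0$ alternately, on intervals whose lengths increase fast enough.
Then $\liminf k_\rho=0$ and $\limsup L(s)/s>0$. On circles about the origin, the first
Fourier coefficient of any potential $u$ is $\frac12|z|(L(\log|z|)+c)$ for a constant $c$.
Hence $\limsup k_u(r)/(r^{d+2}\log r)>0$.

\subsection*{Polynomial growth}
The next example is of the small divisor type known from toroidal groups \cite{Ka}.

\begin{prop}
Let $\Lambda\ge1$ be nondecreasing, with $\Lambda(r)/r^d\to\infty$ for every $d$. There are a complete
flat K\"ahler surface and a closed real $(1,1)$-form $\rho$ on it, with $k_\rho\le\Lambda$ and
$\liminf k_\rho=0$, for which \eqref{PL} has no solution.
\end{prop}

\begin{proof}
We choose integers $q_j$, each a proper multiple of the previous one. Put
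$\theta=\sum_{j\ge1}1/q_j$ and $\delta_j=q_j\sum_{i>j}1/q_i$. Then $0<\delta_j\le2q_j/q_{j+1}\le1$.
Let $M$ be the quotient of flat $\C^2$ by
\[
(z,w)\mapsto(z+1,e^{2\pi\ii\theta}w),\qquad(z,w)\mapsto(z+\ii,w).
\]
With $o=[0,0]$ we have $|w|\le r\le|w|+1$. The functions $f_j=w^{q_j}e^{-2\pi\ii\delta_j\Rea z}$
descend to $M$. Let $\chi$ be a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For
$s_j\ge1$ put
\[
\rho_j=D\Rea\big(\chi(|w|/s_j)f_j\big).
\]
Then $|\rho_j|\le A_j:=Cq_j(2s_j)^{q_j}$. On $\{|w|\le s_j\}$, the form $\rho_j$ and its derivatives are
$O(\delta_j)$ for fixed $q_j$ and $s_j$.

Start with $q_1=r_0=1$. Given $q_j$, choose $s_j>r_{j-1}$ with $A_j\le2^{-j}\Lambda(s_j)$. Next choose
$r_j>2s_j$ so that $\sum_{i\le j}k_{\rho_i}(r_j)\le1/j$. This can be done independently of $\theta$,
since $\{|w|\le s\}$ has volume $\pi s^2$. Finally choose $q_{j+1}$ so large that
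$\|\rho_j\|_{C^j(|w|\le s_j)}\le2^{-j}$. Then $\rho=\sum\rho_j$ is smooth and closed, $|\rho|\le\Lambda(r)$, and
$k_\rho(r_j)\le1/j+2^{-j}$.

On the three-torus $\{|w|=1\}$, the functions $f_j$ and $\bar f_j$ are distinct characters. The
operator $\p_z\p_{\bar z}$ is tangential and translation invariant there, and
$\p_z\p_{\bar z}f_j=-\pi^2\delta_j^2f_j\ne0$. If $Du=\rho$, the Fourier coefficient of $u$ at every
$f_j$ is therefore $1/2$. This contradicts Bessel's inequality.
\end{proof}

\section{An example with (NQOB) and nonnegative Ricci curvature}

We prove Theorem \ref{example} by constructing a metric for which the growth rate of
the coordinate $z_1$ oscillates between $1$ and $N:=n-1$. We write
$z=(z_1,w)\in\C\times\C^N$.

Consider first a unitary invariant metric $Df(\log|\zeta|^2)$. Put $\tau=f'$, and define $\Theta$ by
$f''=\Theta(\tau)$. Split vectors as $X=(X_1,X')$ in a unitary frame with $e_1$ radial. The
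curvature formulas of Wu and Zheng \cite{WZ} read
\begin{gather}
R(X,\bar X,Y,\bar Y)=\mathsf A|X_1Y_1|^2+\mathsf B|X_1Y'+Y_1X'|^2
+\tfrac12\mathsf C\big(|X'|^2|Y'|^2+|\la X',Y'\ra|^2\big),\label{WZ}\\
\mathsf A=-\Theta'',\qquad\mathsf B=-(\Theta/\tau)',\qquad\mathsf C=2(\tau-\Theta)/\tau^2 .\notag
\end{gather}
The three coefficients are nonnegative if $\Theta(0)=0$, $\Theta'(0)=1$ and $\Theta''\le0$. They are
bounded below by a positive constant if $\Theta''\le-c<0$.

\begin{lma}\label{cones}
For $a,A>1$ there is a smooth, positive, strictly plurisubharmonic function $\Phi_{a,A}$ on
$\C^n\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item It is $U(1)\times U(N)$-invariant and smooth in $(a,A)$, and $\Phi_{a,a}=|z|^{2/a}$.
\item $\Phi_{a,A}(e^{as/2}z_1,e^{As/2}w)=e^s\Phi_{a,A}(z_1,w)$, and the maximum of $|z_1|$ on
$\{\Phi_{a,A}=1\}$ is $1$.
\item The curvature tensor of $D\Phi_{a,A}$ annihilates $Z=az_1\p_{z_1}+A\sum w_i\p_{w_i}$, and
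$R(X,\bar X,Y,\bar Y)>0$ for nonzero $X,Y\perp Z$.
\end{enumerate}
\end{lma}

\begin{proof}
On $[0,1/A]$ define, with $x=A\tau$,
\[
\psi(\tau)=\frac1{A^2}\Big[x+\Big(\frac1{(A-1)x}+\frac1{(a-1)(1-x)}\Big)^{-1}\Big],\qquad
\Theta=\psi-\tau^2 .
\]
The function $\psi$ is analytic on the closed interval, with $\psi(0)=0$, $\psi'(0)=1$ and $\psi''<0$.
The function $\Theta$ is positive in the interior and zero at the ends, with $\Theta'(0)=1$ and
$\Theta'(1/A)=-a/A$.

Solve $f''=\Theta(f')$ with $f(y)=e^y/A+O(e^{2y})$ as $y\to-\infty$. Then $f>0$. Near $-\infty$, $f$ is a
smooth function of $e^y$. Near $+\infty$, $f-y/A$ is a smooth function of $e^{-ay/A}$. Both of
these functions have positive derivative at $0$. Hence
\[
\log\Phi_{a,A}=\tfrac1a\log|z_1|^2+f\big(\log|w|^2-\tfrac Aa\log|z_1|^2\big)
\]
defines a smooth K\"ahler cone potential, and it satisfies (1) and (2).

Locally $\Phi_{a,A}=|\zeta_0|^2e^{f(\log|\zeta|^2)}$, where $\zeta_0=z_1^{1/a}$ and $\zeta=wz_1^{-A/a}$. The
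curvature of such a cone annihilates $Z$. On $Z^\perp$ it equals $\Phi_{a,A}$ times
$R^T_{i\bar jk\bar l}-g^T_{i\bar j}g^T_{k\bar l}-g^T_{i\bar l}g^T_{k\bar j}$, where $g^T$ is the metric $Df$. The
subtraction changes $(\mathsf A,\mathsf B,\mathsf C)$ to $(\mathsf A-2,\mathsf B-1,\mathsf C-2)$, which amounts to
replacing $\Theta$ by $\psi$ in \eqref{WZ}. This gives (3), also on the axes by continuity.
\end{proof}

Let $A(\lambda)=\frac32e^\lambda$ for $\lambda\ge0$. Choose a smooth function $a(\lambda)$, equal to $A(\lambda)$ near
$0$, such that
\begin{equation}\label{path}
1<a<N,\qquad a-N<a'\le a .
\end{equation}
We also arrange that $a$ equals a constant $c_k$ on $I_k$, where $I_0<I_1<\cdots$ are disjoint
closed unit intervals, $c_{2k}\to1$ and $c_{2k+1}\to N$. Write $(a_1,\dots,a_n)=(a,A,\dots,A)$ and
$\Phi_\lambda=\Phi_{a(\lambda),A(\lambda)}$.

Given an increasing function $\lambda(s)$ with $\lambda(0)=0$, put
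$\beta_i(s)=\int_0^sa_i(\lambda(s'))\,ds'$. Define $\Phi=e^s$ on the hypersurface
\begin{equation}\label{Sigma}
\Sigma_s=\big\{z:\ \Phi_{\lambda(s)}\big(e^{-\beta_1(s)/2}z_1,\dots,e^{-\beta_n(s)/2}z_n\big)=1\big\}.
\end{equation}

\begin{lma}\label{slow}
There is a positive continuous function $\e(\lambda)$ with the following property. If
\begin{equation}\label{slowcond}
0<\p_s\lambda\le\e(\lambda),\qquad|\p_s^k\lambda|\le\e(\lambda)\,\p_s\lambda\quad(k=2,3,4),
\end{equation}
then the $\Sigma_s$ bound increasing domains and $\Phi$ is smooth. Moreover $D\Phi$ is a K\"ahler
metric with $\Ric>0$ and (NQOB), and $\frac12\Phi\le|\p\Phi|^2\le2\Phi$. Near $s=0$ it is
$U(n)$-invariant, with $\mathsf A>0$, $\mathsf B>0$ and $\Theta<\tau$.
\end{lma}

\begin{proof}
Fix $s_0$, and put $\delta=\p_s\lambda(s_0)$ and $\e=\e(\lambda(s_0))$. After a diagonal linear change of
coordinates and a scaling of $\Phi$, we may take $s_0=0$ and $\beta_i(s_0)=0$. Write $\Phi_0$ for the
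cone potential at $s_0$, and put $t=\log\Phi_0$. With $x_i=\log|z_i|^2$, consider the smooth
vector fields
\[
E=\sum a_i\p_{x_i},\qquad E'=\sum a_i'\p_{x_i},
\]
whose coefficients are frozen at $\lambda(s_0)$. Then $E\Phi_0=\Phi_0$ and $[E,E']=0$. On torus
invariant functions, $Z$ and $\bar Z$ both act as $E$. All error terms below refer to jets
at points of the compact set $\{t=0\}$, and they are locally uniform in $\lambda(s_0)$.

On $\Sigma_{s_0}$, the $s$-derivative of the defining function in \eqref{Sigma} is $-1+O(\delta)$.
This gives the nesting and the smoothness. Let $c$ be the $E$-invariant function that
equals $\p_\lambda\log\Phi_\lambda$ on $\{t=0\}$. Expanding \eqref{Sigma} by means of \eqref{slowcond}, we
get the following equality of $4$-jets:
\[
\Phi=\Phi_0+\delta\Psi+O(\e\delta),\qquad\Psi=\Phi_0\big(ct-\tfrac12t^2E't\big).
\]
In particular $(E-1)^2\Psi=-E'\Phi_0$. For small $\e$, the form $D\Phi$ is positive, and the
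bounds on $|\p\Phi|^2$ follow from $|\p\Phi_0|^2=\Phi_0$.

We now compute the curvature in the direction $Z$. Put
$\psi_0=-\log\det(\Phi_0)_{i\bar j}$, and let $\Delta_0$ be the Laplacian of the cone. Homogeneity
gives $E\psi_0=\sum a_i-n$ and $E\Delta_0=\Delta_0(E-1)$. Therefore
\[
\Ric(Z,\bar Z)=-E^2\log\det\Phi_{i\bar j}=\delta\,\Delta_0E'\Phi_0+O(\e\delta).
\]
In the coordinates $\log z_i$ we have $R(Z,\bar Z,Z,\bar Z)=-E^4\Phi+|\p E^2\Phi|^2$. Write
$E^2\Phi=E\Phi+(E^2-E)\Phi$. The form $\p E\Phi$ is dual to $\bar Z$, and $(E^2-E)\Phi=O(\delta)$. Hence
\[
R(Z,\bar Z,Z,\bar Z)=-E^2(E-1)^2\Phi+O(\delta^2)=\delta\,E'\Phi_0+O(\e\delta).
\]

The functions $\Phi_0$ and $\psi_0$ are torus invariant and plurisubharmonic, the latter by
Lemma \ref{cones}(3). So they are nondecreasing in each $x_i$. Since $a_i'\le a_i$, on
$\{t=0\}$ we have $E'\Phi_0\le E\Phi_0=1$ and
\[
\Delta_0E'\Phi_0=\sum a_i'-E'\psi_0\ \ge\ \sum a_i'-E\psi_0=a'-a+n .
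\]
By \eqref{path}, $a'-a+n>1$. So for small $\e$ there is $c_0>0$, locally uniform in $\lambda(s_0)$, with
\begin{equation}\label{gain}
\Ric(Z,\bar Z)\ge c_0\delta,\qquad\Ric(Z,\bar Z)-R(Z,\bar Z,Z,\bar Z)\ge c_0\delta .
\end{equation}

Use unitary frames with $e_1=Z/|Z|$, where $|Z|=1+O(\delta)$. The curvature components differ
from those of the cone by $O(\delta)$. We use an elementary fact. Suppose that a quadratic
form is $O(\delta)$-close to a nonnegative one with one dimensional kernel, and is at least
$c_0\delta$ on a unit vector of that kernel. Then it is positive for small $\delta$, because the
cross terms contribute only $O(\delta^2)$. The same holds for Hermitian forms, and it gives
$\Ric>0$.

For (NQOB), apply this fact to the quadratic form
\[
\mathcal Q(\eta)=R_{i\bar j}\eta_{j\bar k}\eta_{k\bar i}-R_{i\bar jk\bar l}\eta_{j\bar i}\eta_{l\bar k}
\]
on Hermitian matrices modulo the identity. In an eigenframe of $\eta$ it equals
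$\frac12\sum R_{i\bar ij\bar j}(\eta_i-\eta_j)^2$. On the cone, Lemma \ref{cones}(3) shows that $\mathcal Q\ge0$,
with kernel spanned by the projection $\Pi$ onto $\C e_1$. For the perturbed metric,
$\mathcal Q(\Pi)=R_{1\bar1}-R_{1\bar11\bar1}\ge c_0\delta/2$ by \eqref{gain}. This proves (NQOB).

Near $s=0$ the cones are $|z|^{2/a}$, and $E'=E$. There $R(Z,\bar Z,Z,\bar Z)>0$ gives $\mathsf A>0$,
and \eqref{gain} gives $\mathsf B>0$. Finally $\Theta/\tau=1/a+O(\delta)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Take a smooth partition of unity $\vartheta_k$ on $[0,\infty)$. We require that $\vartheta_k=1$ on $I_k$,
and that $\vartheta_k>0$ exactly between $I_{k-1}$ and $I_{k+1}$ (before $I_1$, if $k=0$). Solve
\[
\p_s\lambda=\sum_k\e_k\vartheta_k(\lambda).
\]
If $\e_0>\e_1>\cdots$ are small enough, \eqref{slowcond} holds. The time spent in $I_k$ is $1/\e_k$.
By dominated convergence, the time needed to reach $I_k$ is $o(1/\e_k)$ as $\e_k\to0$ with the
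earlier constants fixed. We can therefore choose the $\e_k$ successively so that the
domains bounded by the $\Sigma_s$ exhaust $\C^n$, and
\begin{equation}\label{osc}
\liminf_{s\to\infty}\beta_1(s)/s=1,\qquad\limsup_{s\to\infty}\beta_1(s)/s=N .
\end{equation}

On $\Sigma_0$ the profile satisfies $\Theta''<0$ and $\Theta'<\Theta/\tau<1$. So it extends down to $\tau=0$ as a
smooth concave function that equals $\tau$ near $0$. This extends $\Phi$ over the inside of
$\Sigma_0$. The extension is flat near the origin and has (NB) by \eqref{WZ}. We now have a
metric on $\C^n$ with $\Ric\ge0$ and (NQOB). Take $o=0$. The bounds on $|\p\Phi|$ show that the
metric is complete and that $r\asymp\sqrt\Phi$ at infinity. Thus $\mu(r)=\sup_{B(r)}|z_1|$ satisfies
\[
\log\mu(r)=\tfrac12\beta_1(2\log r)+O(1).
\]

By \eqref{osc}, we can choose large $r_j$ with $r_{j+1}\ge4r_j$ and $\mu(r_j)=r_j^{1+o(1)}$. Let $\chi$ be
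a cut-off equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with $0\le\chi\le1$. Put
\[
F=\sum_j\big(1-\chi(\Phi/r_j^2)\big),\qquad\rho=D(F\Rea z_1).
\]
The $j$-th term of $\rho$ is supported where $r\asymp r_j$. Since $D\Phi$ is the K\"ahler form, the
gradient estimate for $z_1$ bounds this term by $Cr_j^{-2}\mu(Cr_j)=r_j^{-1+o(1)}$. So
$|\rho|=O(r^{-1+\e})$ for every $\e>0$. The Calabi--Yau inequality $V(s)\le C(s/r)V(r)$, for $s\le r$,
now gives $k_\rho=O(r^{-1+\e})$.

Let $Du=\rho$. Then $u-F\Rea z_1$ is the real part of an entire function. So the Fourier
component of $u$ that transforms like $z_1$ under the torus $U(1)^n$ is $(\frac12F+c)z_1$, for a
constant $c$. As $F\to\infty$, its modulus is at least $|z_1|$ outside a compact set. The torus
acts by isometries that fix $o$. Hence, by the mean value inequality,
\[
k_u(r)\ge k_{z_1}(r)-C\ge C^{-1}\mu(r/2)-C .
\]
The theorem follows from \eqref{osc}.
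\end{proof}

\end{document}
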